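\documentclass[reqno]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\numberwithin{equation}{section}

\newcommand{\rev}[1]{\overleftarrow{#1}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pro}{\mathbb{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\DeclareMathOperator{\trev}{rev}
\DeclareMathOperator{\ch}{ch}
\allowdisplaybreaks

\begin{document}

\title[Reversible primes in perturbed bases]{Reversible primes in almost all perturbations of a fixed base}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11A63, 11N05 (Primary), 11K55, 11L20 (Secondary)}
\keywords{Reversible primes, Cantor bases, bilinear sums, random transpositions}

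\begin{abstract}
A prime is reversible if it is still prime when its digits are read backwards. No base $b\geq 2$ is known to have infinitely many reversible primes. We show that the problem can be solved once the radix is changed from $b$ to $b^2$ at a few places. Namely:
\begin{enumerate}
\item There is a numeration system with infinitely many reversible primes in which only $O((\log k)^{2+\varepsilon})$ of the first $k$ radices are changed.
\item If each radix is changed independently with probability $\delta\in(0,1)$, then almost surely the reversible primes obey an asymptotic formula of Hardy--Littlewood type.
\end{enumerate}
The proof combines a spectral gap for adjacent transpositions of digits with a power-saving estimate for sums of arbitrary digit products over primes. The latter uses the recently established quasi-Riemann hypothesis.
\end{abstract}

\maketitle

\section{Introduction}
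\subsection{Reversible primes and Cantor bases}
A prime is called \emph{reversible} if its digits, read in the opposite order, again form a prime. In base $10$ the pairs
\[
(13,31),\qquad (107,701),\qquad (1009,9001)
\]
consist of such primes. It is expected that every base has infinitely many. Like the twin prime conjecture, this asks for two primes depending on one variable, and it is open in every base.

We study the question in a \emph{Cantor base}, that is, a sequence of integer radices $b_0,b_1,\ldots\geq 2$. Put $Q_k=b_0\cdots b_{k-1}$. An integer $n$ with $Q_{k-1}\leq n<Q_k$ has $k$ digits $x_i\in\{0,\ldots,b_i-1\}$. Its \emph{reverse} is obtained by reading them backwards, with each digit keeping its radix:
\begin{equation}\label{revdef}
n=\sum_{0\leq i<k}x_iQ_i,\qquad \rev{n}=\sum_{0\leq i<k}x_i\frac{Q_k}{Q_{i+1}}.
\end{equation}
If all radices are equal, this is the ordinary reverse. If they begin $10,100,10$, then the prime $1193$ has digits $1\,|\,19\,|\,3$, and its reverse is the prime $3191$. Our main results are as follows.

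\begin{theorem}\label{sparsethm}
Let $b\geq 2$ and $\varepsilon>0$. There is a Cantor base with infinitely many reversible primes, in which every radix is $b$ or $b^2$ and only $O((\log k)^{2+\varepsilon})$ of the first $k$ radices equal $b^2$.
\end{theorem}

\begin{theorem}\label{iidthm}
Let $b\geq 2$ and $0<\delta<1$. Choose the radices independently, each being $b^2$ with probability $\delta$ and $b$ otherwise. Then almost surely the number of reversible primes with $k$ digits is
\begin{equation}\label{countasym}
\left(\frac{b-1}{\varphi(b-1)}+o(1)\right)\frac{Q_k}{(\log Q_k)^2}\qquad (k\to\infty).
\end{equation}
\end{theorem}

We know of no earlier example of a Cantor base with bounded radices that has infinitely many reversible primes. We stress that we do not settle the case of a constant radix. The obstacle is described in Section~\ref{discsect}.

For a constant radix, the counting problem was considered by G\'omez-P\'erez and Shparlinski~\cite{GS}. Dartyge, Martin, Rivat, Shparlinski and Swaenepoel~\cite{DMRSS} obtained an upper bound of the expected order in base $2$, and conjectured an asymptotic formula. The closest approach from below that we know of is due to Dartyge, Rivat and Swaenepoel~\cite{DRS}. They proved that in each base $b$ infinitely many primes have a reverse with at most $\Omega_b$ prime factors, for an explicit $\Omega_b$. These results come from sieve methods, which are subject to the parity barrier. Here we avoid that barrier by averaging over the radices.

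\subsection{Further notation and a general asymptotic}\label{modelsect}
Both theorems come from a single result. Fix $b\geq 2$ and real numbers $(\delta_j)_{j\geq 0}$ with
\begin{equation}\label{deltacond}
\delta_j>0,\qquad \sup_j\delta_j<1,\qquad \frac{j\delta_j}{\log j}\to\infty.
\end{equation}
We choose the radices one at a time. If $Q_i=b^j$, then $b_i=b^2$ with probability $\delta_j$ and $b_i=b$ otherwise. Thus the set of \emph{cuts}
\[
\cC:=\{j\geq 0: b^j=Q_i\text{ for some }i\}
\]
is the path of a Markov chain which starts at $0$ and steps from $j$ to $j+1$ or $j+2$.

Let $L\in\cC$ and $N=b^L$. We write $\sigma$ for the involution of $\{0,\ldots,L-1\}$ which swaps $j$ and $j+1$ whenever $j+1\notin\cC$. For $0\leq n<N$ with base-$b$ digits $\varepsilon_t(n)$, put
\[
\sigma(n):=\sum_{0\leq t<L}\varepsilon_t(n)b^{\sigma(t)},\qquad \trev_L(n):=\sum_{0\leq t<L}\varepsilon_t(n)b^{L-1-t}.
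\]
A digit of radix $b^2$ is a pair of base-$b$ digits whose order is preserved in~\eqref{revdef}. So, if $Q_k=N$ and $n$ has $k$ digits, then $\rev{n}=\trev_L(\sigma(n))$. We therefore consider
\[
\cR_L:=\sum_{1\leq n<N}\Lambda(n)\Lambda\bigl(\trev_L(\sigma(n))\bigr),
\]
where $\Lambda$ is the von Mangoldt function.

\begin{theorem}\label{mainthm}
Assume~\eqref{deltacond}. Almost surely, for every $A>0$ and all sufficiently large $L\in\cC$,
\[
\left|\cR_L-\frac{b-1}{\varphi(b-1)}\,b^L\right|\leq\frac{b^L}{L^A}.
\]
\end{theorem}

\subsection{Digit products and a mixing theorem}
The proof of Theorem~\ref{mainthm} rests on two further results. A \emph{digit product} in base $b$ is a function
\[
u(n)=\prod_{t\geq 0}u_t(\varepsilon_t(n)),
\]
where the $u_t$ are complex valued, $|u_t|=1$, and $u_t\equiv 1$ for all large $t$. Every linear phase on $[0,N)$ is a digit product, so we must subtract the major arcs from $\Lambda$ before we can expect cancellation. For $0<\theta\leq 1/20$, let $Z=N^\theta$ and let $\cF$ be the set of reduced fractions $a/q\in[0,1)$ with $q\leq Z$ square-free. Following Heath-Brown~\cite{HB}, we set
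\begin{equation}\label{sharpdef}
\Lambda^\sharp(n):=\sum_{\alpha\in\cF}\omega(\alpha)e(\alpha n)\quad(n\geq 1),\qquad \omega(a/q):=\frac{\mu(q)}{\varphi(q)}.
\end{equation}
We also put $\Lambda(0)=\Lambda^\sharp(0)=0$.

\begin{theorem}\label{uniformthm}
There is a constant $c=c(b,\theta)>0$ such that, uniformly over all digit products $u$ in base $b$,
\[
\sum_{0\leq n<N}\bigl(\Lambda(n)-\Lambda^\sharp(n)\bigr)u(n)\ll_{b,\theta}N^{1-c}.
\]
\end{theorem}

The method goes back to Mauduit and Rivat~\cite{MR}. Digit products are the exponentials of the weakly digital functions of Bhowmik and Suzuki~\cite{BS}, whose bound for sums over primes depends on oscillation in the lowest quarter of the digits. We need to use oscillation wherever it occurs. For this we borrow the shifted digit windows from Bourgain's work on Walsh functions~\cite{Bourgain}. When there is little oscillation we expand $u$ in linear phases, as was done for sparse digit conditions in~\cite{HK,Green}. It is only at this step that we use the quasi-Riemann hypothesis, proved in the recent preprint~\cite{OpenAI}.

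The second result has no arithmetic content. From now on $\E_L$ denotes expectation conditional on $L\in\cC$.

\begin{theorem}\label{mixthm}
Assume~\eqref{deltacond} and let $c>0$. Let $f_1,f_2$ be real functions on $\{0,\ldots,N-1\}$ with $\sum_nf_i(n)^2\leq NL^8$. Suppose that $|f_1|\leq N^{c/20}$, and that $|\sum_nf_1(n)u(n)|\leq N^{1-c}$ for every digit product $u$. Then, for every $A>0$,
\[
\E_L\Bigl|\sum_{0\leq n<N}f_1(\sigma(n))f_2(n)\Bigr|^2\ll_{A,c}\frac{N^2}{L^A}.
\]
\end{theorem}

The permutation $\sigma$ may move very few digits. However, a function which survives averaging over $\sigma$ has to be symmetric in the digits of almost every block of bounded length. There are few enough such functions that a power saving rules them all out.

\subsection{Outline of paper}
Section~\ref{precursorsect} gives a bilinear estimate for digit products, and Section~\ref{uniformsect} deduces Theorem~\ref{uniformthm} from it. Theorem~\ref{mixthm} is proved in Section~\ref{mixsect}. In Section~\ref{mainsect} we evaluate the main term and prove Theorems~\ref{sparsethm}--\ref{mainthm}. Section~\ref{discsect} returns to the case of a constant radix.

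We write $e(y)=\exp(2\pi iy)$, and $\|y\|$ for the distance from $y$ to $\Z$. The notation $m\sim M$ means $M<m\leq 2M$. Constants may depend on $b$ and $(\delta_j)$, and $N$ is always assumed to be large.

\section{A precursor to Theorem~\ref{uniformthm}}\label{precursorsect}
In this section $u$ is a digit product in a fixed base $g\geq 2$, which will later be a power of $b$. Constants may depend on $g$ but not on $u$. Define $\lambda$ by $g^{\lambda-1}<N\leq g^\lambda$, and put
\[
\phi_t(y):=\Bigl|\frac1g\sum_{0\leq x<g}u_t(x)e(-xy)\Bigr|,\qquad \Phi_{i,w}(y):=\prod_{0\leq t<w}\phi_{i+t}(g^ty).
\]
Thus $\Phi_{i,w}$ is the modulus of the normalised Fourier transform of the part of $u$ in positions $i,\ldots,i+w-1$. We call a position $t$ \emph{nonlinear} if $\max_y\phi_t(y)\leq 1-1/g$. Our aim is the following estimate.

\begin{proposition}\label{bilprop}
Let $0<\varepsilon,\eta<1$, and suppose that at least $\varepsilon\lambda$ of the positions $t<\lambda$ are nonlinear. There is a constant $c=c(g,\varepsilon,\eta)>0$ such that
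\[
\sum_{\substack{m\sim M,\ k\sim K\\ mk<N}}a_ma'_k\,u(mk)\ll_{\varepsilon,\eta}N^{1-c}
\]
whenever $N^\eta\leq K\leq M$ and $|a_m|,|a'_k|\leq 1$.
\end{proposition}

\subsection{Digit changes and translates of the Fourier transform}
For real $\xi$, let $d_1,d_2,\ldots$ be the base-$g$ digits of its fractional part, and let
\[
\ch_w(\xi):=\#\{0\leq t\leq w-2: d_{t+1}\neq d_{t+2}\}.
\]

\begin{lemma}\label{changelem}
If $d_{t+1}\neq d_{t+2}$, then $\|g^t\xi\|\geq g^{-2}$. Moreover, let $\Xi$ be a multiset with at most $Y$ points modulo $1$ in each interval $[jg^{-w},(j+1)g^{-w})$. Then, for $0<z<1$,
\[
\sum_{\xi\in\Xi}z^{\ch_w(\xi)}\leq Yg\,(1+(g-1)z)^w.
\]
\end{lemma}
\begin{proof}
If $\|g^t\xi\|<g^{-2}$, then $d_{t+1}$ and $d_{t+2}$ are both $0$ or both $g-1$. For the second claim, each string $d_1\cdots d_w$ occurs at most $Y$ times, and we sum over the digits one at a time.
\end{proof}

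For nonnegative functions $\psi_t$ of period $1$, write
\[
\cN(\psi_0,\ldots,\psi_{w-1}):=\sup_y\sum_{h\bmod g^w}\ \prod_{0\leq t<w}\psi_t\bigl(g^t(y+hg^{-w})\bigr).
\]
For $0<s<w$ we have
\begin{equation}\label{submult}
\cN(\psi_0,\ldots,\psi_{w-1})\leq\cN(\psi_0,\ldots,\psi_{s-1})\,\cN(\psi_s,\ldots,\psi_{w-1}).
\end{equation}
Indeed, on writing $h=h_2+g^{w-s}h_1$, the factors with $t\geq s$ do not depend on $h_1$, and we may sum over $h_1$ first. Parseval's identity gives $\sum_{x\bmod g}\phi_t(y+x/g)^2=1$, and more generally
\begin{equation}\label{parseval}
\sum_{h\bmod g^w}\Phi_{i,w}(y+hg^{-w})^2=1.
\end{equation}

We next show that $\Phi_{i,w}$ is nearly orthogonal to most of its translates.

\begin{lemma}\label{afflem}
Let $H=g^w$ and
\[
V(\xi):=\sum_{h\bmod H}\Phi_{i,w}(h/H)\,\Phi_{i,w}(h/H+\xi).
\]
There is a constant $c_0=c_0(g)>0$ such that, for integers $1\leq q\leq H$ and real $Y\geq 1$,
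\begin{equation}\label{affbounds}
\sum_{a\bmod q}V(a/q)\ll q^{1-c_0},\qquad \sum_{|j|\leq Y}V(j/H)\ll Y\min(Y,H)^{-c_0}.
\end{equation}
\end{lemma}
\begin{proof}
We may assume that $i=0$. Put $\psi_t(y)=\phi_t(y)\phi_t(y+g^t\xi)$, so that $\cN(\psi_t)\leq 1$ by the Cauchy--Schwarz inequality. We claim that there is a constant $z=z(g)\in(0,1)$ such that
\begin{equation}\label{twostep}
\cN(\psi_t,\psi_{t+1})\leq z^2\qquad\text{whenever}\qquad\|g(g-1)\zeta\|\geq g^{-2},
\end{equation}
where $\zeta=g^t\xi$. The sum to be bounded is
\[
\sum_{h\bmod g^2}\Phi_{t,2}(y_h)\Phi_{t,2}(y_h+\zeta),\qquad y_h=y+hg^{-2}.
\]
It is at most $1$ by~\eqref{parseval}, and it depends continuously on $(u_t,u_{t+1},y,\zeta)$, which ranges over a compact set. So it is enough to show that the sum never equals $1$.

If it does, then $\Phi_{t,2}(y_h)=\Phi_{t,2}(y_h+\zeta)$ for all $h$. Summing the squares over $h\equiv x\pmod g$ gives
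\[
\phi_{t+1}(gy+x/g)=\phi_{t+1}(gy+x/g+g\zeta)\qquad(x\bmod g).
\]
Suppose that only one of these $g$ values is nonzero. Then it equals $1$. Since $\phi_{t+1}$ takes the value $1$ at no more than one point modulo $1$, we get $g\zeta\in\Z$, a contradiction. Suppose instead that at least two are nonzero. Then the trigonometric polynomial $\phi_t(\cdot)^2-\phi_t(\cdot+\zeta)^2$, of degree at most $g-1$, has $2g$ zeros and so vanishes identically. The coefficient of $\phi_t^2$ at frequency $g-1$ has modulus $g^{-2}$, so $(g-1)\zeta\in\Z$. This is again a contradiction, and~\eqref{twostep} follows.

By Lemma~\ref{changelem}, every $t$ counted by $\ch_w(g(g-1)\xi)$ satisfies the condition in~\eqref{twostep}. At least half of these $t$ have the same parity, and the corresponding pairs $\{t,t+1\}$ are disjoint. Hence~\eqref{submult} gives
\[
V(\xi)\leq z^{\ch_w(g(g-1)\xi)}.
\]
Define $c_0$ by $g^{1-c_0}=1+(g-1)z$. For the first bound in~\eqref{affbounds}, choose $s$ with $g^s\leq q<g^{s+1}$, use $\ch_w\geq\ch_s$, and apply Lemma~\ref{changelem} to the points $g(g-1)a/q$. For the second, choose $s$ with $g^s\leq\min(Y,H)<g^{s+1}$. Then
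\[
\ch_w\bigl(g(g-1)j/H\bigr)\geq\ch_s\bigl(g(g-1)j/g^s\bigr),
\]
and we apply Lemma~\ref{changelem} to each run of $g^s$ consecutive values of $j$.
\end{proof}

\subsection{The proof of Proposition~\ref{bilprop}}
\begin{proof}[Proof of Proposition~\ref{bilprop}]
Call the sum $B$. We may assume that $N^{1-\varepsilon/4}\leq KM\leq N$. Let $R=\lfloor N^\rho\rfloor$, where $0<\rho\leq\min(\varepsilon,\eta)/10$ will be chosen last. The positive constants $c_1,c_2,c_3$ below do not depend on $\rho$.

We first select a window of digits. Let $v\leq I$ be the largest integers with $g^v\leq K/R$ and $g^I\leq M/R$. The interval $[0,I+v)$ is covered by $O(1/\eta)$ intervals $[i,i+v)$ with
\begin{equation}\label{icases}
i=0\qquad\text{or}\qquad v\leq i\leq I.
\end{equation}
As $g^{I+v}\geq KM/(gR)^2$, it misses at most $\varepsilon\lambda/2$ of the positions $t<\lambda$. So one of these intervals contains at least $c_1\lambda$ nonlinear positions. Fix the corresponding $i$, choose $H=g^w$ with $KR^3\leq H<gKR^3$, and put $P=g^iH$. Then
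\begin{equation}\label{supbound}
\max_y\Phi_{i,w}(y)\leq N^{-c_2},\qquad P\leq gKMR^2.
\end{equation}

Now apply the Cauchy--Schwarz inequality in $k$, followed by van der Corput's inequality in $m$ with the shifts $rg^i$ for $0\leq r<R$. Since $Rg^i\leq M$, this gives
\begin{equation}\label{vdc}
|B|^2\ll(KM)^2\Bigl(\frac1R+\max_{1\leq r<R}T_r\Bigr),
\end{equation}
where
\[
T_r:=\frac{1}{KM}\sum_{m}\Bigl|\sum_{k}u\bigl((m+rg^i)k\bigr)\overline{u(mk)}\Bigr|.
\]
Here $m$ and $m+rg^i$ lie in $(M,2M]$, and $k$ runs over a subinterval of $(K,2K]$ which depends on $m$ and $r$.

Let $G(n)=\prod_{i\leq t<i+w}u_t(\varepsilon_t(n))$, which has period $P$. Adding $rg^ik$ to $mk$ changes no digit below position $i$. It changes no digit from position $i+w$ onwards unless the residue of $mk$ modulo $P$ is at least $P(1-2R^{-2})$. By the divisor bound, this happens for at most $N^{o(1)}KMR^{-2}$ pairs $(m,k)$. So we may replace $u$ by $G$ in $T_r$, with an error of $N^{o(1)}R^{-2}$.

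We have
\[
G(n)=\sum_{-P/2<h\leq P/2}\widehat G(h)e(hn/P),\qquad|\widehat G(h)|\leq\Phi_{i,w}(h/H)\min(1,H/|h|).
\]
Let $G_1$ be the part of this sum with $|h|\leq HR^4$. By~\eqref{parseval} and~\eqref{supbound},
\[
\sum_{n\leq 4KM}|G(n)-G_1(n)|^2\ll(KM+P)R^{-4}\ll KMR^{-2}.
\]
The Cauchy--Schwarz inequality and the divisor bound then allow us to replace $G$ by $G_1$, with an error of $N^{o(1)}R^{-1}$. Summing over $k$, we arrive at
\begin{equation}\label{Trbound}
T_r\ll\frac{N^{o(1)}}{R}+\sum_{j,h}|\widehat G(h)\widehat G(h-j)|\,\frac1M\sum_{m\sim M}W\Bigl(\frac{jm}{P}+\frac{hr}{H}\Bigr),
\end{equation}
where $W(y)=\min(1,(K\|y\|)^{-1})$ and $|h|,|h-j|\leq\min(P/2,HR^4)$.

According to the two cases in~\eqref{icases}, put $q(j)=H/(j,H)$ if $i=0$, and $q(j)=\max(1,|j|)$ if $i\geq v$. We claim that, uniformly in $y$,
\begin{equation}\label{mavg}
\frac1M\sum_{m\sim M}W\Bigl(\frac{jm}{P}+y\Bigr)\ll\frac{R^{12}\lambda}{q(j)}.
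\end{equation}
If $i=0$, then $j/P$ has denominator $q=q(j)\ll KR^3$. A run of $q$ consecutive values of $m$ contributes $O(1+q\lambda/K)=O(R^3\lambda)$ to the sum, and $O(MR^3/q)$ runs are needed. This gives~\eqref{mavg}. If $i\geq v$ we may assume that $j\neq 0$, and then $\beta:=|j|/P\ll R^5/K$. A run of $\lfloor1/\beta\rfloor$ consecutive values of $m$ gives $\beta$-spaced points, and contributes $O(R^5\lambda/(K\beta))$. Since $O(M\beta+1)$ runs are needed, the left side of~\eqref{mavg} is
\[
\ll R^5\lambda\Bigl(\frac1K+\frac{P}{KM|j|}\Bigr).
\]
The claim follows from~\eqref{supbound} and $|j|\ll KR^7$.

Let $q_0=N^{\min(\eta,c_2/2)}$, so that $q_0\leq H$. For fixed $j$ we have $\sum_h|\widehat G(h)\widehat G(h-j)|\ll R^4V(j/H)$. So the terms of~\eqref{Trbound} with $q(j)>q_0$ contribute
\[
\ll R^{16}\lambda\sum_{q(j)>q_0}\frac{V(j/H)}{q(j)}\ll N^{o(1)}R^{16}q_0^{-c_0}.
\]
For $i=0$ this uses the first bound in~\eqref{affbounds}, for each divisor $q$ of $H$. For $i\geq v$ it uses the second bound, on dyadic ranges of $|j|$.

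There remain $O(q_0^2)$ values of $j$. For these we fix $m$ and sum over $h$. Since
\[
\sum_{|h|\leq HR^4}W(y+hr/H)\ll R^4\cdot r\,(1+H\lambda/K)\ll R^8\lambda,
\]
it follows from~\eqref{supbound} that they contribute $O(q_0^2N^{-2c_2}R^8\lambda)$. Altogether,
\[
T_r\ll N^{o(1)}\bigl(R^{-1}+R^{16}N^{-c_3}\bigr).
\]
We finish by taking $\rho=\min(\varepsilon/10,\eta/10,c_3/20)$ in~\eqref{vdc}.
\end{proof}

\section{Proof of Theorem~\ref{uniformthm}}\label{uniformsect}
\subsection{Linear phases}
We quote two results on the distribution of primes.

\begin{lemma}[{Vinogradov, see~\cite[Chapter~25]{Davenport}}]\label{vinlem}
If $|y-a/q|\leq q^{-2}$ with $(a,q)=1$ and $q\leq N$, then
\[
\sum_{n<N}\Lambda(n)e(yn)\ll\bigl(Nq^{-1/2}+N^{4/5}+N^{1/2}q^{1/2}\bigr)(\log N)^4.
\]
\end{lemma}

\begin{lemma}[{Quasi-Riemann hypothesis~\cite{OpenAI}}]\label{qrhlem}
No Dirichlet $L$-function has a zero with real part greater than $7/8$.
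\end{lemma}

These give the case of Theorem~\ref{uniformthm} in which $u$ is a linear phase.

\begin{lemma}\label{linlem}
Uniformly in $y$, we have $\sum_{n<N}(\Lambda(n)-\Lambda^\sharp(n))e(yn)\ll_\theta N^{1-\theta/3}$.
\end{lemma}
\begin{proof}
By Dirichlet's theorem, $y=a/q+\beta$ with $(a,q)=1$, $q\leq N/Z$ and $|\beta|\leq Z/(qN)$. Put
\[
J:=\frac{\mu(q)}{\varphi(q)}\sum_{1\leq n<N}e(\beta n)\quad\text{if }q\leq Z,\qquad J:=0\quad\text{if }q>Z.
\]
We show that the sums with $\Lambda$ and with $\Lambda^\sharp$ both equal $J+O(N^{1-\theta/3})$.

For $\Lambda$ and $q>Z$, this is Lemma~\ref{vinlem}. For $q\leq Z$, Lemma~\ref{qrhlem} and the explicit formula~\cite[Chapter~19]{Davenport} give
\[
\sum_{n\leq x}\Lambda(n)\chi(n)=\mathbf 1_{\chi=\chi_0}\,x+O(N^{8/9})\qquad(x\leq N)
\]
for every character $\chi$ modulo $q$. Splitting into residue classes and applying partial summation, we obtain $J$ with an error of $O(q(1+|\beta|N)N^{8/9})=O(ZN^{8/9})$.

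For $\Lambda^\sharp$, the sum is $\sum_{\alpha\in\cF}\omega(\alpha)\sum_{1\leq n<N}e((y-\alpha)n)$. The term $\alpha\equiv a/q$ gives $J$, and $J=0$ if there is no such term. Any other $\alpha$, of denominator $q'$ say, satisfies
\[
\|y-\alpha\|\geq\frac{1}{2qq'}\geq\frac{Z}{2Nq'},
\]
and so contributes $O(NZ^{-1}\log N)$. All but at most one of these satisfy $\|y-\alpha\|\geq 1/(2Z^2)$, and those contribute $O(Z^3)$ in total.
\end{proof}

\subsection{General digit products}
Evaluating the Ramanujan sums in~\eqref{sharpdef} shows that
\begin{equation}\label{sharpdiv}
\Lambda^\sharp(n)=\sum_{\substack{d\mid n\\ d\leq Z}}\nu_d,\qquad \nu_d=d\mu(d)\sum_{\substack{q\leq Z\\ d\mid q}}\frac{\mu^2(q)}{\varphi(q)}\ll L^2.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{uniformthm}]
Let $\varepsilon=\theta/6$, and let $g$ be a power of $b$ which is large in terms of $\varepsilon$. Then $u$ is also a digit product in base $g$, and we adopt the notation of Section~\ref{precursorsect}.

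\medskip\noindent\textbf{Case 1:} fewer than $\varepsilon\lambda$ of the positions $t<\lambda$ are nonlinear.

For every $t$ we have $\cN(\phi_t)\leq g^{1/2}$ by Parseval's identity. If $t$ is not nonlinear, then $u_t(x)=\zeta e(xy_0)+r(x)$ for some $y_0$, where $|\zeta|\leq 1$ and $r$ has mean square at most $2/g$. The first term contributes $O(\log g)$ to $\cN(\phi_t)$, with an absolute implied constant, and the second contributes at most $\sqrt2$. So $\cN(\phi_t)\leq g^{\varepsilon/2}$ for such $t$, provided $g$ is large enough. By~\eqref{submult},
\[
\sum_{h\bmod g^\lambda}\Phi_{0,\lambda}(h/g^\lambda)\leq g^{\varepsilon\lambda}\ll N^{\theta/6}.
\]
We expand $u$ on $[0,g^\lambda)$ as a finite Fourier series and apply Lemma~\ref{linlem} to each term. This gives the bound $O(N^{1-\theta/6})$.

\medskip\noindent\textbf{Case 2:} at least $\varepsilon\lambda$ of the positions $t<\lambda$ are nonlinear.

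Let $s=\lfloor(1-\varepsilon/2)\lambda\rfloor$. For $X\leq N$, splitting $[0,X)$ into intervals of length $g^s$ gives
\[
\Bigl|\sum_{0\leq n<X}u(n)e(yn)\Bigr|\leq N\Phi_{0,s}(-y)+g^s\ll N^{1-c_4}
\]
uniformly in $y$, for some $c_4>0$. On averaging over $y=a/d$, we get the same bound for the sum of $u(n)$ over the multiples $n<X$ of any integer $d$.

Now use~\eqref{sharpdiv}, and Vaughan's identity~\cite[Chapter~24]{Davenport} with both parameters equal to $N^{1/3}$. Up to an error of $O(N^{1/3})$, the sum in the theorem becomes a bounded number of sums
\[
\sum_{dm<N}a_da'_m\,u(dm),\qquad |a_d|,|a'_m|\leq N^{o(1)}.
\]
In each of them, either $d,m>N^{1/3}$, or else $d\leq N^{2/3}$ and $a'_m$ is identically $1$ or $\log m$. Let $\eta=\min(c_4/2,1/10)$. The terms with $d\leq N^\eta$ contribute $N^{1-c_4/2+o(1)}$, by the previous paragraph and partial summation. The remaining terms with $m\leq N^\eta$ contribute at most $N^{2/3+\eta+o(1)}$. In all other terms both variables exceed $N^\eta$. We split these into dyadic ranges and apply Proposition~\ref{bilprop}, with the shorter range as $K$.
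\end{proof}

\section{Proof of Theorem~\ref{mixthm}}\label{mixsect}
\subsection{Independent blocks}
Let $\delta_*=\min_{j<L}\delta_j$. By~\eqref{deltacond} we have $L\delta_*/\log L\to\infty$, and so
\begin{equation}\label{decay}
\exp(-c'\delta_*L)\ll_{A,c'}L^{-A}\qquad\text{for all }A,c'>0.
\end{equation}
Given an integer $\ell\geq 6$, put
\[
S=\lfloor L/\ell\rfloor,\qquad \kappa=(1-\sup_j\delta_j)^\ell,\qquad I_s=\{s\ell+1,\ldots,s\ell+\ell-2\}\quad(0\leq s<S).
\]

\begin{lemma}\label{blocklem}
Condition on $L\in\cC$, on which of $\ell,2\ell,\ldots,S\ell$ lie in $\cC$, and on $\cC\cap[S\ell,L]$. Then there are fixed disjoint intervals $I_s'\supseteq I_s$ such that $\sigma=\sigma^*\sigma_0\cdots\sigma_{S-1}$. Here $\sigma^*$ is a fixed permutation of the positions outside the $I_s'$, and the $\sigma_s$ are independent permutations of the $I_s'$. Moreover,
\[
\Pro(\sigma_s=\mathrm{id})\geq\kappa,\qquad \Pro\bigl(\sigma_s=(j\ \ j+1)\bigr)\geq\kappa\delta_*\quad\text{whenever }j,j+1\in I_s.
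\]
\end{lemma}
\begin{proof}
If an integer is not a cut, then both of its neighbours are. So the conditioning determines the first cut $a_s\in\{s\ell,s\ell+1\}$ and the last cut $a'_s\in\{(s+1)\ell-1,(s+1)\ell\}$ in $[s\ell,(s+1)\ell]$. Let $I'_s=[a_s,a'_s)$. By the Markov property, the paths from $a_s$ to $a'_s$ are conditionally independent. The conditional probability of such a path is the product of its transition probabilities, divided by a number which is at most $1$. This gives the stated bounds.
\end{proof}

It suffices to prove bounds for $\E_L$ under this finer conditioning, provided they are uniform. We write $\E$ for the corresponding expectation.

\subsection{The spectral gap and concluding the proof}
\begin{proof}[Proof of Theorem~\ref{mixthm}]
Let $\ell$ be large in terms of $b$ and $c$. We work with real functions of pairs $(n,n')\in\{0,\ldots,N-1\}^2$, with the unnormalised Euclidean norm $\|\cdot\|_2$. This space is a tensor product with one factor for each position. A permutation of the positions acts on $n$ and $n'$ simultaneously. Put $F(n,n')=f_1(n)f_1(n')$. Expanding the square gives
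\begin{equation}\label{square}
\E\Bigl|\sum_nf_1(\sigma(n))f_2(n)\Bigr|^2=\bigl\langle\E(F\circ\sigma),f_2\otimes f_2\bigr\rangle\leq NL^8\,\|M_0\cdots M_{S-1}F\|_2,
\end{equation}
where $M_sG=\E(G\circ\sigma_s)$.

Let $\Pi_s$ be the orthogonal projection given by averaging over all permutations of $I_s$. Each of these is a product of at most $\ell^2$ adjacent transpositions $\tau$ of $I_s$. Thus, for any $G$,
\[
\|G-\Pi_sG\|_2\leq\ell^2\max_\tau\|G-G\circ\tau\|_2.
\]
If $\sigma'_s$ is an independent copy of $\sigma_s$, then Lemma~\ref{blocklem} gives
\[
\|M_sG\|_2^2=\|G\|_2^2-\tfrac12\E\|G\circ\sigma_s-G\circ\sigma'_s\|_2^2\leq\|G\|_2^2-\gamma\|G-\Pi_sG\|_2^2,
\]
with $\gamma=\kappa^2\ell^{-4}\delta_*$. In other words, $0\leq M_s^*M_s\leq(1-\gamma)+\gamma\Pi_s$ as operators. For different $s$ these act on different tensor factors, so the inequalities may be multiplied:
\[
\|M_0\cdots M_{S-1}F\|_2^2\leq\Bigl\langle F,\prod_{s<S}\bigl((1-\gamma)+\gamma\Pi_s\bigr)F\Bigr\rangle.
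\]
The product acts as $(1-\gamma)^r$ on a joint eigenspace on which exactly $r$ of the $\Pi_s$ vanish. Let $m=\lfloor S/\ell\rfloor$. An eigenspace with $r\leq m$ lies in the range of $\Pi^T:=\prod_{s\notin T}\Pi_s$ for some set $T$ of size $m$. Therefore
\begin{equation}\label{gap}
\|M_0\cdots M_{S-1}F\|_2^2\leq(1-\gamma)^m\|F\|_2^2+\sum_{|T|=m}\|\Pi^TF\|_2^2.
\end{equation}
By~\eqref{decay}, the first term is $O(N^2L^{-A})$ for every $A$.

The operator $\Pi^T$ replaces $F$ by its mean on each orbit $\mathcal O$ of the group $\prod_{s\notin T}\mathrm{Sym}(I_s)$. Hence
\begin{equation}\label{orbits}
\|\Pi^TF\|_2^2\leq\max|F|\sum_{\mathcal O}\Bigl|\sum_{(n,n')\in\mathcal O}f_1(n)f_1(n')\Bigr|.
\end{equation}
An orbit is specified by how often each of the $b^2$ pairs of digits occurs in each $I_s$ with $s\notin T$, together with the pairs of digits in the remaining positions. There are at most $3S+\ell$ remaining positions. So the number of choices of $(T,\mathcal O)$ is at most
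\[
2^Sb^{6S+2\ell}\ell^{b^2S}\ll_\ell N^{c/2},
\]
provided $\ell$ is large enough.

Each condition defining an orbit prescribes the number of positions $t$, in some given set, at which $(\varepsilon_t(n),\varepsilon_t(n'))$ takes a given value. We detect these conditions with the identity $\mathbf 1_{x=0}=\int_0^1e(xy)\,\mathrm dy$. This expresses the indicator function of $\mathcal O$ as an average of functions $\prod_tv_t(\varepsilon_t(n),\varepsilon_t(n'))$ with $|v_t|=1$. For fixed $n'$, each of these is a digit product in $n$. So every inner sum in~\eqref{orbits} is at most $N^{1+c/20}\cdot N^{1-c}$ in absolute value. As $\max|F|\leq N^{c/10}$, the second term in~\eqref{gap} is $O(N^{2-c/3})$. Substituting into~\eqref{square} completes the proof.
\end{proof}

\section{Proof of Theorems~\ref{sparsethm},~\ref{iidthm} and~\ref{mainthm}}\label{mainsect}
\subsection{The main term}
We first treat the sum
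\[
\cM_L:=\sum_{1\leq n<N}\Lambda^\sharp(n)\Lambda^\sharp\bigl(\trev_L(\sigma(n))\bigr).
\]
As in the work on a constant radix~\cite{DMRSS,DRS,BS}, we compare neighbouring digits in order to separate the two frequencies.

\begin{proposition}\label{mainprop}
If $\theta$ is sufficiently small in terms of $b$ and $\sup_j\delta_j$, then for every $A>0$,
\[
\E_L\Bigl|\cM_L-\frac{b-1}{\varphi(b-1)}N\Bigr|\ll_{A,\theta}\frac{N}{L^A}.
\]
\end{proposition}
\begin{proof}
We apply Lemma~\ref{blocklem} with $\ell=6$. Let $D(y)=b^{-1}\sum_{0\leq x<b}e(xy)$. Summing over the digits separately gives
\begin{equation}\label{Mexpand}
\cM_L=N\sum_{\alpha,\beta\in\cF}\omega(\alpha)\omega(\beta)U(\alpha,\beta)+O(Z^2),
\end{equation}
where
\[
U(\alpha,\beta):=\prod_{0\leq t<L}D(y_t),\qquad y_t:=\alpha b^t+\beta b^{L-1-\sigma(t)}.
\]
The products of the $|D(y_t)|$ over the different intervals $I'_s$ are independent. Let $\cF_0$ be the set of $\alpha\in\cF$ with $(b^3-b)\alpha\in\Z$, and let $\cF_1=\cF\setminus\cF_0$.

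\medskip\noindent\textbf{Case 1:} $\alpha,\beta\in\cF_0$.

There are $O(1)$ such pairs. Write $\alpha=\alpha_1+\alpha_2$ with $b\alpha_1\in\Z$ and $(b^2-1)\alpha_2\in\Z$, and likewise for $\beta$. If $t\geq 1$ and $\sigma(t)\leq L-2$, then modulo $1$,
\[
y_t\equiv
\begin{cases}
b^t(\alpha_2+\beta_2b^{L-1})&\text{if }\sigma(t)=t,\\
b^t(\alpha_2+\beta_2b^{L})&\text{if }\sigma(t)\neq t.
\end{cases}
\]
Suppose that one of the two bracketed numbers is not an integer. When $\sigma_s=(6s+1\ \ 6s+2)$, both kinds of position occur in $I_s$, and so one of the factors $|D(y_t)|$ is bounded away from $1$. This event has probability at least $\kappa\delta_*$. By independence and~\eqref{decay}, we get $\E|U(\alpha,\beta)|\ll L^{-A}$.

Both bracketed numbers are integers precisely when $(b-1)\beta_2\in\Z$ and $\alpha_2+\beta_2\in\Z$. In that case $U(\alpha,\beta)=D(\alpha_1)D(\beta_1)$, which is $1$ if $\alpha_1,\beta_1\in\Z$ and $0$ otherwise. These pairs contribute
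\[
N\sum_{q\mid b-1}\frac{\mu^2(q)}{\varphi(q)}=\frac{b-1}{\varphi(b-1)}N
\]
to~\eqref{Mexpand}.

\medskip\noindent\textbf{Case 2:} at least one of $\alpha,\beta$ lies in $\cF_1$.

Let $t=6s+1$. With probability at least $\kappa$ we have $\sigma_s=\mathrm{id}$, and then
\[
by_{t+1}-y_t=(b^2-1)b^t\alpha,\qquad by_t-y_{t+1}=(b^2-1)b^{L-2-t}\beta.
\]
Since $1-|D(y)|\gg\|y\|^2$, independence gives
\[
\E|U(\alpha,\beta)|\leq\exp\Bigl(-c_5\sum_{s<S}\bigl(\|(b^2-1)b^{6s+1}\alpha\|^2+\|(b^2-1)b^{L-3-6s}\beta\|^2\bigr)\Bigr).
\]
The inequality $\|by\|\leq b\|y\|$ lets us fill in the missing exponents, apart from $O(1)$ of them. Thus $\E|U(\alpha,\beta)|\ll\Psi(\alpha)\Psi(\beta)$, where
\[
\Psi(\alpha):=\exp\Bigl(-c_6\sum_{0\leq t<L}\|b^t\xi_\alpha\|^2\Bigr),\qquad\xi_\alpha:=(b^3-b)\alpha.
\]
Here $c_5,c_6>0$ depend only on $b$ and $\sup_j\delta_j$. As $\cF_0$ has bounded size, it remains to show that
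\begin{equation}\label{Psisum}
\sum_{\alpha\in\cF_1}|\omega(\alpha)|\Psi(\alpha)\ll L^{-A}.
\end{equation}

Let $\alpha\in\cF_1$ have denominator $q$. Since $q$ is square-free, the denominator of $\xi_\alpha$ exceeds $1$ and is coprime to $b$. So $\|b^t\xi_\alpha\|\geq 1/q$ for all $t$. Also $\|by\|=b\|y\|$ whenever $\|y\|<1/(2b)$. Hence the values of $t$ with $\|b^t\xi_\alpha\|\geq 1/(2b)$ have gaps of size $O(\log q)$. It follows that the terms of~\eqref{Psisum} with $q\leq\exp(L^{1/3})$ contribute $O(\exp(-L^{1/2}))$.

Now consider $q\sim Y$, where $\exp(L^{1/3})\leq Y\leq Z$. Let $w=\lceil2\log Y/\log b\rceil$ and $r=\lfloor L/w\rfloor$, so that $r\geq 1/(3\theta)$. We use Lemma~\ref{changelem} in base $b$. With $z=\exp(-c_6b^{-4})$, the inequality of arithmetic and geometric means gives
\[
\Psi(\alpha)\leq\prod_{0\leq j<r}z^{\ch_w(b^{jw}\xi_\alpha)}\leq\frac1r\sum_{0\leq j<r}(z^r)^{\ch_w(b^{jw}\xi_\alpha)}.
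\]
Multiplication by $b$ permutes the fractions of any given denominator coprime to $b$. So the map $\alpha\mapsto b^{jw}\xi_\alpha$ modulo $1$ is at most $(b^3-b)$-to-one, and its image is $(2Y)^{-2}$-spaced. Therefore
\[
\sum_{\substack{\alpha\in\cF_1\\ q\sim Y}}\Psi(\alpha)\ll\bigl(1+(b-1)z^{1/(3\theta)}\bigr)^w\leq b^{w/4}\ll Y^{1/2},
\]
provided $\theta$ is small enough. Since $|\omega(\alpha)|\ll Y^{-3/4}$, summing over dyadic $Y$ proves~\eqref{Psisum}.
\end{proof}

\subsection{Concluding the proofs}
\begin{proof}[Proof of Theorem~\ref{mainthm}]
Fix $\theta$ as in Proposition~\ref{mainprop} and let $f=\Lambda-\Lambda^\sharp$. Since $\sigma$ is an involution,
\[
\cR_L-\cM_L=\sum_nf(\sigma(n))\Lambda(\trev_L(n))+\sum_nf\bigl(\trev_L(\sigma(n))\bigr)\Lambda^\sharp(n).
\]
By~\eqref{sharpdiv}, each of $\Lambda(n)$, $\Lambda^\sharp(n)$ and $f(n)$ is $O(d(n)L^2)$, where $d(n)$ is the divisor function. So each is bounded by $N^{o(1)}$ and has sum of squares $O(NL^7)$. Composition with $\trev_L$ permutes the digit products on $[0,N)$. In view of Theorem~\ref{uniformthm}, we may thus apply Theorem~\ref{mixthm} with $(f_1,f_2)$ equal to $(f,\Lambda\circ\trev_L)$ and to $(f\circ\trev_L,\Lambda^\sharp)$. Together with Proposition~\ref{mainprop}, this gives
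\[
\E_L\Bigl|\cR_L-\frac{b-1}{\varphi(b-1)}N\Bigr|\ll_A\frac{N}{L^{A+2}}.
\]
By Markov's inequality, the probability that $L\in\cC$ and the bound in the theorem fails is $O(L^{-2})$. The theorem follows on applying the Borel--Cantelli lemma for each positive integer $A$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{sparsethm} and~\ref{iidthm}]
Take a base for which the conclusion of Theorem~\ref{mainthm} holds, and let $Q_k=b^L=N$. The map $n\mapsto n':=\trev_L(\sigma(n))$ permutes $\{1,\ldots,N-1\}$. So there are $O(N/L^5)$ values of $n$ for which $n$ or $n'$ is a proper prime power or is less than $N/L^5$. Every other nonzero term of $\cR_L$ comes from a pair of primes and equals $(1+o(1))(\log N)^2$. If $n$ has fewer than $k$ digits, then $b_{k-1}$ divides $n'$, and this accounts for at most one pair of primes. Hence~\eqref{countasym} holds.

Taking $\delta_j=\delta$ gives Theorem~\ref{iidthm}. For Theorem~\ref{sparsethm}, take
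\[
\delta_j=\min\Bigl(\frac12,\frac{(\log(j+2))^{1+\varepsilon}}{j+2}\Bigr),
\]
which satisfies~\eqref{deltacond}. We may generate the chain from independent variables $X_j\in\{0,1\}$ of mean $\delta_j$, by stepping from $j$ to $j+1+X_j$. At most $\sum_{j<2k}X_j$ of the first $k$ radices then equal $b^2$. By the strong law of large numbers for independent indicator variables, this sum is almost surely $O((\log k)^{2+\varepsilon})$.
\end{proof}

\section{Further discussion on a constant radix}\label{discsect}
If every radix is $b$, then $\sigma$ is the identity. Only the first congruence in Case~1 of Proposition~\ref{mainprop} is then present, and all square-free divisors of $b^2-1$ contribute to the main term. This leads to the following prediction, which for $b=2$ agrees with the one in~\cite{DMRSS}.

\begin{conjecture}\label{fixedcon}
In base $b$, the number of reversible primes with $L$ digits is
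\[
\left(\frac{b^2-1}{\varphi(b^2-1)}+o(1)\right)\frac{b^L}{(\log b^L)^2}.
\]
\end{conjecture}

The constant in~\eqref{countasym} involves only $b-1$, because swapping adjacent digits preserves their sum but not their alternating sum.

Our method does not reach Conjecture~\ref{fixedcon}. Theorem~\ref{mixthm} assumes nothing about $f_2$ beyond its size, and the choice $f_2=f_1$ shows that no statement of this kind can hold when $\sigma$ is the identity. In our argument the Cauchy--Schwarz inequality in~\eqref{square} loses a power of $L$, since the primes have density about $1/L$. This loss is recovered from the factor $(1-\gamma)^m$ in~\eqref{gap}, which is the source of the logarithm in~\eqref{deltacond}.

\end{document}
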